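# Orbit closures on the affine character variety: arithmetic exceptions and fractal examples

Claude

*Autonomous unpublished manuscript*

**Abstract.** We describe the closure of every mapping class group orbit on the Aff(ℂ)-character variety of a closed surface of genus at least two. This covers the linear parts of order 2, 3, 4 and 6, which Ghazouani's theorem excludes. It also reveals an infinite family of further exceptions, arising from units in quadratic extensions. In genus two, infinitely many of these give orbit closures of non-integral Hausdorff dimension. As an application, we realise affine representations by branched affine structures with prescribed branch orders and prescribed framing.

## 1. Introduction

Let Σ be a closed oriented surface of genus $g\ge2$, with fundamental group Γ, mapping class group Mod and Torelli group $\mathcal I$. Put $h=g-1$.

Let χ be the space of conjugacy classes of non-abelian representations $\rho:\Gamma\to\mathrm{Aff}(\mathbb C)$. Write $\rho(\gamma)z=\alpha(\gamma)z+\tau(\gamma)$. The map $[\rho]\mapsto\alpha$ is a bundle over $\mathrm{Hom}(\Gamma,\mathbb C^*)\setminus\{1\}$ with fibre
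$$P_\alpha=\mathbb P(V_\alpha),\qquad V_\alpha=H^1(\Gamma;\mathbb C_\alpha)\cong\mathbb C^{2h}.$$
Put $A=\alpha(\Gamma)$, and let $\Delta_\alpha\subset \mathrm{PGL}(V_\alpha)$ be the image of the stabiliser of α in Mod.

If $A\subset U(1)$, the volume is a Hermitian form of signature $(h,h)$ on $V_\alpha$ [G1]. Its sign divides $P=P_\alpha$ into $P^+$, $P^0$ and $P^-$. If $A\subset\mathbb R^*$, let $P^{\mathbb R}$ be the set of real points. There are four types of α, each with a simple group $G_\alpha$ acting on $P$.

| Type | Condition | $G_\alpha$ | Closures of $G_\alpha$-orbits |
|---|---|---|---|
| symplectic | $A=\{\pm1\}$ | $\mathrm{PSp}(2h,\mathbb R)$ | $P^{\mathbb R}$, $P^0$, $P^\pm\cup P^0$ |
| unitary | other $A\subset U(1)$ | $\mathrm{PU}(h,h)$ | $P^0$, $P^\pm\cup P^0$ |
| real | other $A\subset\mathbb R^*$ | $\mathrm{PSL}(2h,\mathbb R)$ | $P^{\mathbb R}$; $P$ if $g\ge3$; two closed hemispheres if $g=2$ |
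| complex | all other $A$ | $\mathrm{PSL}(2h,\mathbb C)$ | $P$ |

The last column follows from Witt's theorem and elementary linear algebra. Lemma 2 labels the two hemispheres in a Mod-invariant way.

### Previous results

Ghazouani proved that Mod acts ergodically on χ [G1]. In [G2, Theorems 5.1 and 1.3] he states that, unless $A$ has order 2, 3, 4 or 6, the group $\Delta_\alpha$ is dense in the relevant Lie group and orbit closures are real analytic submanifolds. Bobb, Farre and Smillie [BFS] quote the density statement, noting that PGL must be replaced by PSL in the real case. For finite $A$, the monodromy groups were determined by Looijenga [Lo]. Orbit closures of translation representations of non-zero volume are due to Kapovich [Ka] and Calsamiglia–Deroin–Francaviglia [CDF].

Ghazouani also showed that a non-abelian ρ is the holonomy of a branched affine structure if and only if it is non-Euclidean or has positive volume [G2]. Le Fils [LF] solved this problem with prescribed branch orders. For translation surfaces one can also prescribe the component of the stratum [BJJP].

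### New results

Put $\operatorname{tr}u=u+u^{-1}$ and
$$\mathcal O_\alpha=\mathbb Z[\operatorname{tr}u:u\in A]\subset\mathbb C.$$
Call α **arithmetic** if $\mathcal O_\alpha$ is discrete, that is, equal to ℤ or to an imaginary quadratic order.

In that case $A$ is discrete, since otherwise the traces would accumulate at 2. The arithmetic characters with $A\subset U(1)$ are therefore those of order 2, 3, 4 and 6. There are infinitely many others. For example, take $A=\langle t\rangle$ with $t=(3+\sqrt5)/2$, where $\operatorname{tr}t=3$, or with $t=i(1+\sqrt2)$, where $\operatorname{tr}t=2i$.

**Theorem A.** For every $\alpha\neq1$ we have $\Delta_\alpha\subset G_\alpha$.

1. If α is not arithmetic, every finite-index subgroup of $\mathcal I$ has dense image in $G_\alpha$.
2. If α is arithmetic, $\Delta_\alpha$ is discrete. It is a lattice if $g\ge3$ or if α is not of complex type. For $g=2$ it is always non-elementary.
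3. If $g=2$ and $A=\langle t\rangle$ is infinite cyclic, then $\Delta_\alpha$ is the projective image of $E_2(\mathbb Z[t+t^{-1}])$, the group generated by elementary matrices. Suppose this ring is an imaginary quadratic order of discriminant $D$. Then $\Delta_\alpha$ is a lattice if $|D|\le12$. If $|D|>12$, its limit set has Hausdorff dimension strictly between 1 and 2.

Let $B_\alpha$ be the closure of $\mathrm{Mod}\cdot\alpha$ among non-trivial characters. It is computed in Proposition 4.

When $A=\mu_n$ is finite, we use the following coordinates. After applying a mapping class and conjugating, $\rho(a_1)z=e^{2\pi i/n}z$, $\rho(b_1)=\mathrm{id}$, and the other standard generators are translations. Their translation vectors form $v\in\mathbb C^{2h}=V_\alpha$. Let $L$ be the closure of the $\mathbb Z[\mu_n]$-span of the entries of $v$. This is the closure of the translation subgroup of $\rho(\Gamma)$.

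**Theorem B.** Let $p=[\rho]\in P_\alpha$.

If α is not arithmetic, $\overline{\mathrm{Mod}\cdot p}$ is the bundle over $B_\alpha$ whose fibre is the set in the table that describes $\overline{G_\alpha p}$.

If α is arithmetic, $\overline{\mathrm{Mod}\cdot p}=\mathrm{Mod}\cdot F$ is a locally finite disjoint union of copies of $F=\overline{\Delta_\alpha p}$, where $F$ is as follows.

1. If $g=2$, then $F$ is the union of $\Delta_\alpha p$ and the limit set of $\Delta_\alpha$. Unless α is of complex type, this limit set is the circle $P^0$ or $P^{\mathbb R}$.
2. If $g\ge3$, and either $A$ is infinite or $p\in P^0$, then $F=\overline{G_\alpha p}$.
3. If $g\ge3$, $A=\mu_n$ with $n\in\{2,3,4,6\}$, and $p\in P^\pm$, then $F=F^\circ\cup P^0$, where:
   - If $L$ is a lattice, $F^\circ=\Delta_\alpha p$, which is discrete in $P^\pm$.
   - If $n=2$ and, after scaling, $L=\mathbb R+i\mathbb Z$, then $F^\circ$ consists of the $[v']$ with $\operatorname{vol}v'=\operatorname{vol}v$ and $\operatorname{Im}v'$ primitive in $\mathbb Z^{2h}$.
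   - If $n=2$, $g=3$, and $W=\langle\operatorname{Re}v,\operatorname{Im}v\rangle_{\mathbb R}$ is defined over a real quadratic field with Galois conjugate $W^\perp$, then $F^\circ=\Delta_\alpha\,\mathrm{Sp}(W)\,p$.
   - Otherwise $F^\circ=P^\pm$.

**Corollary.** If $g=2$ and $A=\langle i(1+\sqrt2)\rangle$, the orbit closure of every point of $P_\alpha$ has Hausdorff dimension in $(1,2)$. Every imaginary quadratic order with $|D|>12$ gives such examples.

Thus [G2, Theorem 5.1] fails in every genus, and [G2, Theorem 1.3] fails in genus two even if submanifolds may have boundary. The discrepancy comes from [G2, Lemma 5.4], where the twist parameter $1-u$ should be $(1-u)(1-u^{-1})$; see Lemma 1(b) below. Theorem A also answers a question of [G2]: the Torelli group can have discrete image when $A\subset\mathbb R^*$ is infinite cyclic.

For the application, fix distinct points $Z=\{z_1,\dots,z_k\}\subset\Sigma$ and integers $n_j\ge1$ with $\sum n_j=2g-2$. Let $\mathcal L_\alpha$ be the flat line bundle of α. An **α-framing** is a homotopy class of orientation-preserving isomorphisms $T\Sigma\to\mathcal L_\alpha$ over $\Sigma\setminus Z$, with winding number $n_j$ at $z_j$ (compare [ABW]). The α-framings form a torsor under $H^1(\Sigma;\mathbb Z)$. The derivative of a developing map with branch divisor $\sum n_jz_j$ defines one.

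**Theorem C.** Let ρ be non-abelian, and of positive volume if $A\subset U(1)$.

1. If $A$ is infinite, every α-framing comes from a branched affine structure with holonomy ρ and branch divisor $\sum n_jz_j$.
2. Let $A=\mu_n$ and suppose $\rho(\Gamma)$ is not discrete. Assume $g\ge3$ if $n\in\{3,4,6\}$, and $g\ge4$ if $n=2$. Then ρ is realised in every connected component of the stratum of primitive $n$-differentials with zeros of orders $nn_1,\dots,nn_k$.

One question about Theorem B is left open. For $g=2$ and α arithmetic of complex type with non-cyclic image, we do not decide when the limit set is the whole sphere.

## 2. Twisted homology

We treat α and $\alpha^{-1}$ together. Give $\mathbb C\times\mathbb C$ the involution $(z,w)^*=(w,z)$, and identify its fixed subring with ℂ. For $u\in A$ put $\hat u=(u,u^{-1})$. Let $R$ be the ℤ-span of the $\hat u$, and $K$ their real span.

In the four types, $K$ is respectively $\mathbb R$, $\mathbb C$, $\mathbb R\times\mathbb R$ and $\mathbb C\times\mathbb C$. For the last case, note that $\operatorname{tr}u$ is real only if $u\in\mathbb R^*\cup U(1)$, and that a group is not the union of two proper subgroups. The fixed field $K^+$ is the real span of $\mathcal O_\alpha$. The ring $\mathcal O_\alpha$ is additively generated by 1 and the $\operatorname{tr}u$.

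Let $M=H_1(\Sigma;K)$, with coefficients twisted by $\hat\alpha$. It is a free $K$-module of rank $2h$ with a non-degenerate skew-Hermitian intersection form $\langle\,,\rangle$. Poincaré duality identifies $V_\alpha$ with $M\otimes_K\mathbb C$, through the first projection.

A mapping class fixing α acts on $M$ by an isometry, well defined up to the scalars $\hat u$. The group $S$ of isometries of determinant one is
$$\mathrm{Sp}(2h,\mathbb R),\quad \mathrm{SU}(h,h),\quad \mathrm{SL}(2h,\mathbb R),\quad \mathrm{SL}(2h,\mathbb C)$$
in the four types. Its image in $\mathrm{PGL}(V_\alpha)$ is $G_\alpha$.

All curves below are simple and closed. A curve $c$ with $\alpha(c)=1$ has a class $c\in M$, defined up to $\pm\hat u$. This class is isotropic, and disjoint curves have orthogonal classes. Put
$$T_c(r):x\mapsto x+r\langle x,c\rangle c\qquad(r\in K^+).$$
The Picard–Lefschetz formula on the cover with deck group $A$ shows that the Dehn twist about $c$, in the appropriate direction, acts as $T_c=T_c(1)$.

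**Lemma 1.**

(a) If $\alpha(c)=1$ and α is non-trivial on each component of $\Sigma\setminus c$, then $T_c$ is a non-trivial transvection of $V_\alpha$.

(b) Let $b$ be a curve with $\alpha(b)=1$, and let $d\in H_1(\Sigma;\mathbb Z)$ satisfy $d\cdot b=\pm1$. Then some separating twist acts as $T_b(2-\operatorname{tr}\alpha(d))$.

(c) The classes of separating curves span $M$ over $K$.

*Proof.* (a) With coefficients $\mathbb C_{\alpha^{\pm1}}$, we have $H_2(\Sigma,c)\cong H^0(\Sigma\setminus c)=0$. So the class of $c$ is non-zero for both α and $\alpha^{-1}$.

(b) Represent $d$ by a curve meeting $b$ once, and put $u=\alpha(d)$. The boundary of a neighbourhood of $b\cup d$ is their commutator. Its class is $(1-\hat u)b$, up to the ambiguity above. Finally $(1-\hat u)(1-\hat u)^*=2-\operatorname{tr}u$.

(c) Otherwise some non-zero class in $H^1(\Gamma;\mathbb C_{\alpha^{\pm1}})$ vanishes on all separating curves. It defines a non-abelian affine representation that kills them all.

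View Σ as a $4g$-gon with opposite sides identified. The $2g$ loops through the centre joining midpoints of opposite sides generate Γ, and any two cross exactly once. Their commutators are freely homotopic to separating curves. So the representation is abelian, a contradiction. ∎

**Lemma 2.** The bundle with fibres $H^1(\Gamma;\mathbb R_\alpha)$ over the non-trivial real characters has a Mod-invariant orientation. Consequently $\Delta_\alpha\subset G_\alpha$ for every α.

*Proof.* Scalars preserve orientation because the rank is even. Each component of the base with sign character $\varepsilon\ne1$ is contractible and contains ε. Orient the bundle there by the symplectic cup product at ε. These orientations are natural under Mod.

The remaining component is $\mathbb R^{2g}\setminus\{0\}$, which is simply connected, so the bundle is orientable there too. Every Dehn twist fixes a character in this component and acts unipotently on its fibre. Hence Mod preserves the orientation.

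This gives $\Delta_\alpha\subset G_\alpha$ in the real type. In the other types every isometry is a scalar multiple of an element of $S$. ∎

**Lemma 3.** If α is arithmetic, $\Delta_\alpha$ is discrete.

*Proof.* We first show that $R$ is discrete in $K$. This is clear if $A=\{\pm1\}$. Otherwise choose $u\in A\setminus\{\pm1\}$. Then $\iota=\hat u-\hat u^*$ is invertible in $K$. The injective real-linear map
$$r\mapsto\big(r+r^*,\ (r-r^*)\iota\big)=\big(r+r^*,\ r\iota+(r\iota)^*\big)$$
sends $R$ into $\mathcal O_\alpha^2$, which is discrete.

Let $M_R$ be the image of $H_1(\Sigma;R)$ in $M$. It spans $M$ over ℝ by Lemma 1(c), and the intersection form is $R$-valued on it. Hence it is a full lattice in $M$.

The $K$-endomorphisms preserving $M_R$ form a full lattice in $\mathrm{End}_K(M)$, since they include $x\mapsto\langle x,m\rangle m'$ for $m,m'\in M_R$. The group $G_\alpha$ acts faithfully on $\mathrm{End}_K(M)$ by conjugation, and $\Delta_\alpha$ preserves this lattice. ∎

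## 3. Linear parts

We use Ratner's theorem [Ra] in the following form. Let Λ be a lattice in a connected Lie group, and let $U$ be a connected subgroup generated by Ad-unipotent one-parameter subgroups. Then $\overline{\Lambda U}=\Lambda H$ for a closed connected subgroup $H\supset U$ in which $H\cap\Lambda$ is a lattice.

The next proposition is a precise form of the classification in [G2, §4], from which we take the use of Ratner's theorem. We list the values of a character on a symplectic basis in the order $a_1,b_1,a_2,b_2,\dots$.

**Proposition 4.**

1. If $A$ is discrete, $\mathrm{Mod}\cdot\alpha$ is closed and discrete. If $A$ is finite, the orbit contains a character $(t,1,\dots,1)$. If $A$ is infinite, it contains a character $(t,u,\zeta,1,\dots,1)$, where $|t|\ne1$, ζ generates $A\cap U(1)$, and $u\in\langle\zeta\rangle$.
2. Suppose $|\alpha|(\Gamma)$ is infinite cyclic and $A\cap U(1)$ is infinite. Choose a basis in which $|\alpha|=1$ except on $a_1$. Then
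$$B_\alpha=\mathrm{Mod}\cdot\{\beta:|\beta|=|\alpha|,\ \beta(b_1)=\alpha(b_1)\}.$$
3. In all other cases, $B_\alpha$ consists of the non-trivial $\beta:\Gamma\to\overline A$ that surject onto $\pi_0(\overline A)$.

*Proof.* Mod acts through $\mathrm{Sp}(2g,\mathbb Z)$. We use the action of $\mathrm{SL}_2(\mathbb Z)$ on each handle, and the moves
$$b_j\mapsto b_j+kb_i,\qquad a_i\mapsto a_i-ka_j\qquad(i\ne j).\tag{$*$}$$

(1) The orbit lies in the closed discrete set $\mathrm{Hom}(\Gamma,A)$. The normal form for finite $A$ follows from transitivity on primitive integer vectors.

If $A$ is infinite, arrange that $|\alpha|=1$ except on $a_1$. Apply the finite case to handles $2,\dots,g$. After $b_2\mapsto b_2+b_1$, the values on the second handle generate $A\cap U(1)$. Now $\mathrm{SL}_2(\mathbb Z)$ turns them into $(\zeta,1)$.

(2) We first note a fact about one handle. If its two values are unitary and one has infinite order, their $\mathrm{SL}_2(\mathbb Z)$-orbit is dense in $U(1)^2$. Indeed, twists move one coordinate densely, and then the other.

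Using moves that fix $b_1$, give every $\alpha(b_j)$ with $j\ge2$ infinite order. Within the orbit closure, the values on handles $2,\dots,g$ can then be made arbitrary in $U(1)$. The moves $a_1\mapsto a_1+kb_2$, $a_2\mapsto a_2+kb_1$ also rotate $\alpha(a_1)$ densely. So the closure contains the stated set. That set is closed because the orbit of $|\alpha|$ is closed and discrete.

(3) Suppose first that $A\subset U(1)$ is infinite. Give every $\alpha(b_j)$ infinite order and use the same fact in each handle. The orbit is dense in $U(1)^{2g}$. This argument works with powers of the twists and of $(*)$, so it applies to every finite-index subgroup of Mod.

Now write $\alpha=e^{x+2\pi i\theta}$ with $x,\theta\in\mathbb R^{2g}$, and suppose $x$ has dense image in ℝ.

*The orbit of $x$ is dense in $\mathbb R^{2g}$.* Make all coordinates of $x$ non-zero. Two coordinates in different handles are then ℚ-independent, and we may take them to be $b$-coordinates. Euclid's algorithm, using $(*)$, makes all $x(b_j)$ non-zero and arbitrarily small. Twists then bring the $x(a_j)$ close to arbitrary values. So the closure contains every $(r,0,\dots,0)$, hence every rational vector.

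Let $G=\mathrm{Sp}(2g,\mathbb R)\ltimes\mathbb R^{2g}$ act by $(C,w)(x,\theta)=(Cx,C\theta+w)$. Apply Ratner's theorem to $\Lambda=G(\mathbb Z)$ and $U=\mathrm{Stab}(x,\theta)$. The group $U$ is isomorphic to the stabiliser of $x$ in $\mathrm{Sp}(2g,\mathbb R)$, so it is generated by unipotents.

Since the torus is compact, $\Lambda H(x,\theta)$ projects onto $\mathbb R^{2g}\setminus\{0\}$. Thus the linear part of $H$ has an open orbit at $x$. It also contains the stabiliser of $x$, so it is all of $\mathrm{Sp}(2g,\mathbb R)$. Therefore $H\cap\mathbb R^{2g}$ is $\mathbb R^{2g}$ or $0$. In the first case the orbit of α is dense in $\mathrm{Hom}(\Gamma,\mathbb C^*)$.

In the second case the element of $H$ above $-I$ is central. Its unique fixed point $\theta_0$ in the θ-factor is fixed by $H$. By Borel density, $\theta_0$ is the only point fixed by $H\cap\Lambda$, so it is rational. Let $n$ be its order modulo $\mathbb Z^{2g}$. Since $U$ fixes both θ and $\theta_0$, we have $\theta=\theta_0+\lambda x$ for some $\lambda\in\mathbb R$.

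The orbit closure therefore consists of the pairs $(y,\theta_1+\lambda y)$, with $y$ arbitrary and $\theta_1$ of order $n$. These are the characters into $e^{(1+2\pi i\lambda)\mathbb R}\mu_n$ that surject onto its component group.

In both cases the target group equals $\overline A$, because every character in the closure takes values in $\overline A$. ∎

Say that α has a **trivial handle** if $\alpha(a)=\alpha(b)=1$ for two curves $a,b$ that meet once.

**Corollary 5.** If $A$ is not discrete, $B_\alpha$ contains a non-arithmetic character of the same type as α that has a trivial handle.

*Proof.* In case (2), take $(t,\alpha(b_1),1,\dots,1)$ with $|t|=|\alpha(a_1)|$. In case (3), take $(t,1,\dots,1)$ with $t$ in a component of $\overline A$ that generates $\pi_0(\overline A)$. A generic such $t$ is transcendental and gives a character of the same type as α. ∎

## 4. Proof of Theorem A(1) and A(2)

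### Step 1. Characters with a trivial handle

As in Looijenga's work [Lo], we produce elementary unitary transformations from twists. Let $a,b$ be a trivial handle, and let $\Lambda\subset S$ be generated by the twists about all curves in $\ker\alpha$.

Collapsing the handle gives a closed surface $\Sigma'$ and an orthogonal decomposition
$$M=(Ka\oplus Kb)\oplus M',\qquad M'\cong H_1(\Sigma';K).$$
Let $U_b$ be the group of isometries that fix $b$ and act trivially on $b^\perp/Kb$. It is a central extension
$$0\to K^+\to U_b\to M'\to0,$$
with kernel $\{T_b(r)\}$. The groups $U_a$ and $U_b$ are the unipotent radicals of opposite parabolic subgroups, so they generate $S$.

In Lemma 1(b), $\alpha(d)$ can be any element of $A$. Hence
$$T_a(r),\ T_b(r)\in\Lambda\quad\text{for all }r\in\mathcal O_\alpha.\tag{1}$$

If $g=2$ then $M'=0$. Otherwise, by Lemma 1(c), $M'$ is spanned over $K$ by separating curves $c$ disjoint from the handle. A band sum of $b$ and $c$ has class $b+\hat u_0c$ for some $u_0\in A$, once $c$ is suitably oriented.

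Drag the handle around a loop γ in $\Sigma'$. This preserves α, multiplies $a$ and $b$ by $\hat\alpha(\gamma)^{\pm1}$, and fixes $M'$. So for every $u\in A$ there is a curve of class $b+m$, where $m=\hat uc$. We obtain
$$T_{b+m}T_b^{-1}T_c^{-1}:\ x\mapsto x+\langle x,b\rangle m+\langle x,m\rangle b.$$
This element of $\Lambda\cap U_b$ lies above $m$, and these vectors $m$ span $M'$ over ℝ.

Together with (1), this shows that $\Lambda\cap U_b$ is cocompact, hence Zariski dense, in $U_b$. The same holds for $U_a$. Therefore Λ is Zariski dense in $S$, viewed as a real algebraic group.

If α is not arithmetic, Λ is not discrete by (1). The Lie algebra of $\overline\Lambda$ is then a non-zero ideal in a simple Lie algebra, so $\overline\Lambda=S$.

If α is arithmetic, Λ is discrete by Lemma 3. Benoist and Miquel [BM] prove that a discrete Zariski dense subgroup of a simple real algebraic group of real rank at least two is a lattice, provided it contains a lattice of the unipotent radical of a proper parabolic subgroup. This applies when $h\ge2$.

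When $h=1$, $T_a$ and $T_b$ generate $\mathrm{SL}_2(\mathbb Z)$. This group is non-elementary, and it is a lattice in $S$ unless α is of complex type.

### Step 2. The other characters with discrete image

By Proposition 4(1), the only remaining case is $g=2$ and $\alpha=(t,u,\zeta,1)$, with $|t|\ne1$ and $\zeta\ne1$.

Choose $k$ with $u\zeta^k=\zeta$. Cut Σ along disjoint curves in the classes $a_2$ and $b_1+ka_2$. This gives a four-holed sphere with boundary values $\zeta,\zeta^{-1},\zeta,\zeta^{-1}$.

Take a curve $c$ around the first two holes and a curve $d$ around the middle two, meeting twice. Both lie in $\ker\alpha$, and $\langle c,d\rangle=1-\hat\zeta$ up to the usual ambiguity. In a suitable basis the two twists are
$$\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad\begin{pmatrix}1&0\\-|1-\zeta|^2&1\end{pmatrix}.$$
So $\Delta_\alpha$ is non-elementary. In the real type $\zeta=-1$, and these matrices generate a conjugate of the level-two subgroup of $\mathrm{PSL}_2(\mathbb Z)$. With Lemma 3, this completes the proof of A(2).

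Put $s=\operatorname{tr}t$. Let $J_0$ be the additive span of the $\operatorname{tr}(\zeta t^k)$ for $k\in\mathbb Z$, and put $J=\mathbb Z+J_0$. Then $J_0$ is a non-zero $\mathbb Z[s]$-module. By Lemma 1(a,b), $T_{b_2}$ is non-trivial and $\Delta_\alpha$ contains $T_{b_2}(J)$.

*If $J$ is discrete, then α is arithmetic.* Since $1$ and $\operatorname{tr}\zeta$ lie in $J\cap\mathbb R$, the algebraic integer $\operatorname{tr}\zeta$ is rational. Hence $\hat\zeta^2\in\mathbb Z+\mathbb Z\hat\zeta$, and $\mathcal O_\alpha=\mathbb Z[s]+J_0$.

The ring $\mathbb Z[s]$ is discrete because $J_0$ is. If $s\in\mathbb Z$, then $\mathcal O_\alpha=J$. Otherwise $s$ is an imaginary quadratic integer and $J_0$ has rank two. Then $\mathbb QJ=\mathbb QJ_0$ is a $\mathbb Q(s)$-line containing 1. So $\mathcal O_\alpha$ is a finitely generated subgroup of $\mathbb Q(s)$, and is discrete. This proves the claim.

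Suppose α is not arithmetic. Then $\overline{\Delta_\alpha}$ contains a unipotent one-parameter group. Being non-elementary, it contains two with distinct fixed points. Its identity component is therefore $\mathrm{PSL}_2(\mathbb C)$ or a conjugate of $\mathrm{PSL}_2(\mathbb R)$.

In the second case $T_{b_2}(J)$ preserves a circle, which forces $J\subset\mathbb R$. Then $s$ and $\operatorname{tr}(\zeta t)$ are real. As $|t|\ne1$, both $t$ and $\zeta t$ are real, so α is of real type. In either case $\overline{\Delta_\alpha}=G_\alpha$.

### Step 3. The Torelli group

Suppose $\Delta_\alpha$ is dense. Then the closure of the image of $\mathcal I$ is normal in the simple group $G_\alpha$.

By Lemma 1(c), some separating curve has non-zero class. The character α is non-trivial on both sides of it, since otherwise that class would be a boundary. By Lemma 1(a), its twist acts non-trivially. So $\mathcal I$ has dense image. Since $G_\alpha$ is connected, so does every finite-index subgroup of $\mathcal I$.

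### Step 4. Characters with non-discrete image

Take $\beta\in B_\alpha$ as in Corollary 5. By Steps 1 and 3, $\mathcal I$ has dense image in $G_\beta$.

A connected semisimple Lie group has an identity neighbourhood in which any elements whose logarithms generate the Lie algebra generate a dense subgroup [BG, Theorem 2.1]. Choose finitely many elements of $\mathcal I$ whose images lie in this neighbourhood and whose logarithms form a basis.

Among characters of the same type, the groups $G_{\beta'}$ form a locally trivial family, and the representations of $\mathcal I$ vary continuously. So the chosen elements generate a dense subgroup for all $\beta'$ of that type near β. Some such $\beta'$ lies in $\mathrm{Mod}\cdot\alpha$. This proves A(1). ∎

## 5. Proof of Theorem A(3)

### The monodromy group

Take $\alpha=(t,1,1,1)$ with $t$ of infinite order. Its stabiliser is the stabiliser of the homology class $x=[b_1]$. Put $a=a_2$ and $b=b_2$.

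The homology of the infinite cyclic cover is a $\mathbb Z[T^{\pm1}]$-module. Modulo torsion it is free on $a,b$, with $\langle a,b\rangle=1$. We obtain a representation by isometries
$$r:\mathrm{Stab}(x)\to \mathrm{GL}_2(\mathbb Z[T^{\pm1}])/\{\pm T^k\},$$
which specialises to the action on $P_\alpha$. Let $E$ be the image of $E_2(\mathbb Z[T+T^{-1}])$. In view of (1), it suffices to show that $r$ takes values in $E$. We use two facts.

**(i)** If $f$ fixes the oriented curve $b_1$, then $r(f)\in E$. Indeed, a lift of $f$ preserves a lift of $\Sigma\setminus b_1$. So it preserves $\mathbb Za+\mathbb Zb$ and acts through $\mathrm{SL}_2(\mathbb Z)$.

**(ii)** If $r(f)$ fixes the line through $b$, then $r(f)\in E$. Its diagonal entries are units $\pm T^k$, and preservation of the form makes them equal. After scaling, $b\mapsto b$ and $a\mapsto a+qb$. Isotropy of $a+qb$ gives $q(T)=q(T^{-1})$.

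We now use the complex of cycles for $x$, which is contractible [BBM]. Its vertices are the positive combinations of disjoint, homologically independent oriented curves that represent $x$. Adjacent vertices are supported on a common multicurve.

In genus two a vertex has one or two curves; call it *single* or *double* accordingly. Two single vertices are never adjacent, because disjoint homologous non-separating curves in genus two are isotopic.

Each curve of a double vertex σ lies in $\ker\alpha$ and is not homologous to $\pm x$. By Lemma 1(a), its twisted class is non-zero. In rank two, orthogonal non-zero isotropic vectors span the same line over $\mathbb Q(T)$. So σ determines a line $\ell(\sigma)$, and adjacent double vertices determine the same line.

Every single vertex has the form $f(b_1)$ with $f\in\mathrm{Stab}(x)$. Call it *good* if $r(f)\in E$. By (i), this does not depend on the choice of $f$. Call a double vertex σ *good* if $\ell(\sigma)\in E\cdot[b]$.

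Suppose σ is adjacent to $f(b_1)$, and let $c$ be a curve of σ. Then $f^{-1}(c)$ is disjoint from $b_1$ and homologically independent of it. By change of coordinates, $f^{-1}(c)=f'(b)$ for some $f'$ fixing the oriented curve $b_1$. Thus $\ell(\sigma)=r(f)r(f')[b]$. By (i) and (ii), σ is good if and only if $f(b_1)$ is good.

The vertex $b_1$ is good and the complex is connected. Hence every vertex is good, and $r(\mathrm{Stab}(x))\subset E$.

### The limit set

Let $\mathcal O$ be an imaginary quadratic order of discriminant $D$. The geometry of $E_2(\mathcal O)$ is essentially known (see [Co, Ni, St]), and we include the short argument we need.

The group is generated by the translations $\tau_q$ for $q\in\mathcal O$, and by $j:z\mapsto-1/z$. On the upper half-space, $|j(X)|=1/|X|$, and $j$ divides the height of $X$ by $|X|^2$. Put
$$\mathcal F=\{X:\ |X-q|\ge1\text{ for all }q\in\mathcal O\}.$$
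Since $\mathcal O$ is discrete, every orbit in $\mathbb H^3$ has a point of maximal height. Such a point lies in $\mathcal F$.

If $|D|\le12$, the closed unit discs centred on $\mathcal O$ cover ℂ. So $\mathcal F/\mathcal O$ has finite volume, and the group is a lattice.

If $|D|>12$, then $|D|\ge15$. The discs no longer cover ℂ, and every $q\in\mathcal O\setminus\{0,\pm1\}$ has $|q|\ge2$. Write an element that is not a translation as
$$\gamma=\tau_{q_0}\,j\,\tau_{q_1}\cdots j\,\tau_{q_k},$$
with $k\ge1$ minimal. The relations $j^2=1$ and $j\tau_{\pm1}j=\tau_{\mp1}j\tau_{\mp1}$ force $|q_i|\ge2$ for $0<i<k$.

Apply this word to an interior point $X$ of $\mathcal F$. By induction, each $j$ is applied to a point of norm greater than 1. Therefore $|\gamma X-q_0|<1$, and $\gamma X\notin\mathcal F$.

So the part of $\mathcal F$ above a period parallelogram is a finite-sided fundamental polyhedron of infinite volume. For a geometrically finite group of infinite covolume, the dimension of the limit set equals the critical exponent and is less than 2 [Su, Tu]. For a non-elementary group with a rank-two cusp, the exponent exceeds 1 [Be]. ∎

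## 6. Proof of Theorem B

Suppose α is not arithmetic. By Theorem A, the orbit is dense in the indicated subset of every fibre over $\mathrm{Mod}\cdot\alpha$. These subsets form a closed, locally trivial, Mod-invariant subbundle over $B_\alpha$. For the hemispheres this uses Lemma 2. The assertion follows.

Suppose α is arithmetic. Its orbit is closed and discrete, so it remains to find $F$.

**Case 1.** The closure of any orbit of a non-elementary Kleinian group is the union of that orbit and the limit set. Now apply Theorem A(2).

The Corollary follows from this and A(3). Indeed, every imaginary quadratic order is $\mathbb Z[s]$ for some non-real $s$, and a root $t$ of $t^2-st+1$ is not a root of unity.

**Case 2.** We use a standard consequence of mixing, going back to Margulis.

**Lemma 6.** Let Λ be a lattice in a connected simple Lie group $S$ with finite centre. Suppose a closed subgroup $Q$ contains a non-trivial ℝ-diagonalisable one-parameter group $(a_t)$ and its expanding horospherical subgroup $N$. Then Λ acts minimally on $S/Q$.

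*Proof.* We show that $Qy$ meets every non-empty open set $O\subset S/\Lambda$, for every $y\in S/\Lambda$. Choose a non-empty open set $O'$ and an identity neighbourhood $W$ in the opposite parabolic subgroup such that $a_tW^{-1}a_{-t}O'\subset O$ for all $t\ge0$.

The set $WNy$ has interior. By the Howe–Moore theorem, $a_twny\in O'$ for some $t>0$, $w\in W$ and $n\in N$. Then $a_tny\in O$. ∎

Here $\Delta_\alpha$ is a lattice. The stabiliser of $p$ is parabolic if α is of complex type, if $p\in P^{\mathbb R}$, or if α is of unitary type and $p\in P^0$. So Lemma 6 applies in these cases.

Otherwise $p=[x+iy]$, where $W=\langle x,y\rangle_{\mathbb R}$ is a plane. It is a proper subspace since $h\ge2$, and it is isotropic in the symplectic type. The stabiliser of $W$ is parabolic. Its unipotent radical acts trivially on $W$, and is the expanding subgroup of a one-parameter group acting on $W$ by scalars. Both fix $p$, so Lemma 6 applies again.

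Thus $\Delta_\alpha p$ is dense in $G_\alpha p$.

**Case 3.** We first show that $P^0\subset F$. If $n>2$, choose a basis curve $c$ with $\langle v,c\rangle\ne0$. Then $T_c^kp\to[c]\in P^0$, and Case 2 gives $P^0\subset F$.

If $n=2$, then $M_R=\mathbb Z^{2h}$ and $\Delta_\alpha=\mathrm{PSp}(2h,\mathbb Z)$, realised on the last $h$ handles. Make all entries of $v$ non-zero. They span ℂ over ℝ because $\operatorname{vol}v\ne0$. So there are basis curves $c,d$ in different handles for which $\langle v,c\rangle$ and $\langle v,d\rangle$ are ℝ-independent. Then
$$T_c^kT_d^k\,p\longrightarrow\big[\langle v,c\rangle c+\langle v,d\rangle d\big]\in P^0\setminus P^{\mathbb R}.$$
Case 2 again gives $P^0\subset F$.

It remains to find $F^\circ=F\cap P^\pm$.

Let $n=2$. For $h\ge2$ and $\operatorname{vol}v\neq0$, the closure of $\mathrm{Sp}(2h,\mathbb Z)v$ is given by [Ka] and [CDF, Appendix I]. It is:

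- the discrete orbit itself, if $L$ is a lattice;
- the set of vectors with the same volume and primitive integral imaginary part, if $L=\mathbb R+i\mathbb Z$;
- $\mathrm{Sp}(4,\mathbb Z)\mathrm{Sp}(W)v$, in the real quadratic case with $h=2$;
- the whole level set of the volume, otherwise.

Negative volume reduces to positive volume by complex conjugation. The level set is a circle bundle over $P^\pm$, so closures project to closures. This gives the stated list.

Let $n\in\{3,4,6\}$. Apply Ratner's theorem to the lattice $\Lambda\subset \mathrm{SU}(h,h)$ of Step 1 and to $U=\mathrm{SU}(v^\perp)\cong \mathrm{SU}(h-1,h)$. As a real $U$-module,
$$\mathfrak{su}(h,h)=\mathfrak{su}(v^\perp)\oplus\mathbb R\oplus v^\perp.$$
Since $\dim_{\mathbb C} v^\perp\ge3$, the summands are irreducible and pairwise non-isomorphic. The last one generates the whole Lie algebra. So $H$ is $\mathrm{SU}(h,h)$, or $U$, or the product of $U$ with a central circle.

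In the first case $F^\circ=P^\pm$. In the other two, Borel density shows that the Zariski closure of $H\cap\Lambda$ contains $U$. So $\mathbb Cv$ is the only line invariant under $H\cap\Lambda$. These matrices have entries in $\mathbb Z[\mu_n]$, so the line is defined over $\mathbb Q(\mu_n)$. Equivalently, $L$ is a lattice.

Conversely, if $L$ is a lattice, scale $v$ into $\mathbb Z[\mu_n]^{2h}$. Its orbit consists of lattice vectors of one fixed non-zero volume. It therefore projects to a closed discrete subset of $P^\pm$. ∎

## 7. Proof of Theorem C

We need the Ehresmann–Thurston principle with control of the framing. Let dev be a developing map with holonomy ρ. Choose a compactly supported smooth function ψ on $\widetilde\Sigma$ whose Γ-translates sum to 1, and which is locally constant near the lifts of $Z$. For $\rho'$ near ρ, put
$$\mathrm{dev}'(z)=\sum_{\gamma\in\Gamma}\psi(\gamma^{-1}z)\,\rho'(\gamma)\big(\mathrm{dev}(\gamma^{-1}z)\big).$$
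This map is $\rho'$-equivariant and $C^1$-close to dev on compact sets. Near each branch point it is an invertible affine function of dev. So it defines a structure with the same branch divisor, and both the structure and its framing vary continuously with $\rho'$.

### Part (1)

Fix a translation structure with divisor $\sum n_jz_j$, and let $\varphi_0$ be its framing. For $w\in H^1(\Sigma;\mathbb C)$, represented by a closed form η, put
$$\varphi_w=e^{\int\eta}\varphi_0.$$
This is an $e^w$-framing, and every framing of every character has this form. Say that $(w,\rho)$ is *realised* if some structure has framing $\varphi_w$ and holonomy ρ. By the preceding paragraph, this is an open condition.

Pushing $z_1$ around a loop does not change the holonomy. It changes the framing by $\pm n_1$ times the Poincaré dual of the loop, since the winding number along a curve jumps by $n_1$ when the curve crosses $z_1$. So realisability depends only on $w$ modulo $2\pi i\,n_1H^1(\Sigma;\mathbb Z)$.

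The mapping classes fixing $Z$ pointwise and fixing $\varphi_0$ modulo $n_1$ have finite index. After a point-push, each of them fixes $\varphi_0$ exactly. Hence there is a finite-index subgroup $\mathrm{Mod}'\subset\mathrm{Mod}$ whose elements have representatives fixing $Z$ and $\varphi_0$. It acts linearly on $w$ and preserves the set of realised pairs.

*The non-Euclidean case.* Write $w=x+iy$, with $x\ne0$. Let Ω be the set of periods of translation structures with the given divisor and framing $\varphi_0$. It is non-empty, open, and invariant under $\mathrm{Mod}'$ and $\mathrm{GL}_2^+(\mathbb R)$.

By Lemma 6, $\mathrm{Mod}'$ acts minimally on $\mathbb P H^1(\Sigma;\mathbb R)$. So $x$ is the real part of an element of Ω. The set $\{y':x+iy'\in\Omega\}$ is then a non-empty open cone, and it meets $y+2\pi n_1H^1(\Sigma;\mathbb Z)$. We may therefore assume $w\in\Omega$.

We finish with Ghazouani's exponential trick [G2]. Exponentiating the developing map of the translation structure gives a structure with framing $\varphi_w$ and holonomy $z\mapsto\alpha(\gamma)z$. By openness, the holonomy $z\mapsto\alpha(\gamma)z+\epsilon\tau(\gamma)$ is realised with the same framing for small $\epsilon>0$. This representation is conjugate to ρ.

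*The Euclidean case.* Now $w=iy$, and $y$ has infinite order in the torus $H^1(\Sigma;\mathbb R)/2\pi n_1H^1(\Sigma;\mathbb Z)$. Its $\mathrm{Mod}'$-orbit is dense, by the proof of Proposition 4(3).

By [LF, Proposition 1.5], some non-abelian Euclidean representation is realised with the given branch orders and some framing. Openness and density then show that $(w,\rho')$ is realised for some $[\rho']\in P_\alpha^+$.

The set of such $[\rho']$ is open and invariant under $\mathrm{Mod}'\cap\mathcal I$. By Theorem A(1), this group acts minimally on $P_\alpha^+$. So $(w,\rho)$ is realised.

### Part (2)

Integrating an $n$-th root of a differential in the stratum gives a branched affine structure whose linear holonomy has image $\mu_n$. Mod acts transitively on such characters, so we may mark the structure to have linear holonomy α.

Fix a component of the stratum. The holonomies of its structures marked in this way form a non-empty open set Ω of positive vectors in $V_\alpha$. This set is invariant under $\mathbb C^*$ and under the stabiliser of α. It suffices to show that its projection meets $\overline{\Delta_\alpha p}$.

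Under our hypotheses, Theorems A and B give $\overline{\Delta_\alpha p}\supset P^+$, unless $n=2$ and $L=\mathbb R+i\mathbb Z$ after scaling.

In that case Ω is also $\mathrm{GL}_2^+(\mathbb R)$-invariant. Choose $v'\in\Omega$ with rational imaginary part. Rescale the imaginary part to be primitive integral, and then rescale the real part so that $\operatorname{vol}v'=\operatorname{vol}v$. By Theorem B(3), $[v']\in\overline{\Delta_\alpha p}$. ∎
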